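# A Harnack inequality for degenerate random difference equations without independence or stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large-scale Harnack inequality for zero-drift difference equations whose random coefficients are elliptic only in conditional mean. The coefficients may be degenerate at every site, and no independence, stationarity or mixing is assumed. For stationary ergodic coefficients we deduce a quenched invariance principle and the Brownian value of the Harnack constant.

## 1. Introduction

Fix $d\ge2$, a finite set of jumps $D\subset\mathbb Z^d\setminus\{0\}$ containing the unit vectors $\pm e_1,\dots,\pm e_d$, and an integer $\ell\ge\max_{e\in D}|e|$. Let $\mathcal M$ be the set of probability vectors on $D$ with mean zero. An *environment* is a point $\omega$ of $\Omega=\mathcal M^{\mathbb Z^d}$. When $D$ consists of the unit vectors, these are exactly the balanced nearest-neighbor environments.

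The quenched law $P_\omega^x$ is that of the Markov chain $(X_n)$ which starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. Its generator is
$$L_\omega u(x)=\sum_{e\in D}\omega(x,e)\,[u(x+e)-u(x)].$$
For $z\in\mathbb R^d$ we write $B_r(z)=\{y\in\mathbb Z^d:|y-z|<r\}$, and $B_r=B_r(0)$.

**Definition 1.1.** A function $u$ is *harmonic in* $A\subset\mathbb Z^d$ if it is defined on $A\cup(A+D)$ and $L_\omega u=0$ on $A$. Non-negativity of $u$ refers to all of $A\cup(A+D)$.

Let $P$ be a probability measure on $\Omega$, with expectation $E$, and let $\mathcal F_\Lambda=\sigma(\omega(x,\cdot):x\in\Lambda)$. The following is our standing hypothesis.

**Assumption 1 (ellipticity in conditional mean).** There is $\lambda>0$ such that for all $x\in\mathbb Z^d$ and $e\in D$,
$$E\big[\omega(x,e)\,\big|\,\mathcal F_{\mathbb Z^d\setminus\{x\}}\big]\ge\lambda\qquad P\text{-a.s.}$$

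**Example 1.** Suppose that the sites are independent, with arbitrary laws satisfying $E\,\omega(x,e)\ge\lambda$. This covers every deterministic uniformly elliptic environment. It also covers every i.i.d. balanced environment in which each axis is used with positive probability.

**Example 2.** Start from any balanced environment, however degenerate. Independently at each site, with probability $\varepsilon$, replace the jump law by the symmetric step along a uniformly chosen axis. Assumption 1 holds with $\lambda=\varepsilon/2d$.

**Example 3.** Let $\sigma\in\{1,\dots,d\}^{\mathbb Z^d}$ be drawn from any Gibbs measure of a bounded finite-range interaction, and let the walk at $x$ move along the axis $\sigma(x)$. Assumption 1 holds at every positive temperature. This includes critical points, and Gibbs measures that are not translation invariant.

### 1.1 Main results

**Theorem 1.2.** *There are constants $H,C,c,\gamma>0$, depending only on $d,\ell,\lambda$, and random variables $R_0(x)$, $x\in\mathbb Z^d$, with*
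$$P(R_0(x)>r)\le C\exp(-cr^\gamma),$$
*such that the following holds. If $R\ge R_0(x)$ and $u\ge0$ is harmonic in $B_{2R}(x)$, then*
$$\max_{B_R(x)}u\le H\min_{B_R(x)}u.\tag{1.1}$$

**Corollary 1.3.** *There is $\alpha=\alpha(d,\ell,\lambda)>0$ such that, if $R_0(x)\le r\le R$ and $u$ is harmonic in $B_R(x)$, then*
$$\operatorname*{osc}_{B_r(x)}u\le C(r/R)^\alpha\operatorname*{osc}_{B_R(x)}u .$$
*Almost surely, every harmonic function on $\mathbb Z^d$ that is bounded below is constant.*

Let $\theta_x$ denote the shift, $(\theta_x\omega)(y,\cdot)=\omega(x+y,\cdot)$.

**Theorem 1.4.** *Suppose in addition that $P$ is stationary and ergodic.*

1. *The process $(\theta_{X_n}\omega)$ has a unique invariant probability measure $\mathbb Q\ll P$.*
2. *For $P$-a.e. $\omega$, the process $(X_{\lfloor R^2t\rfloor}/R)_{t\ge0}$ converges in law under $P^0_\omega$ to a Brownian motion. Its covariance matrix $\Sigma=E_{\mathbb Q}\sum_e\omega(0,e)\,e\otimes e$ is non-degenerate.*
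3. *Let $H_\Sigma$ be the optimal Harnack constant of this Brownian motion for the balls of radii $1$ and $2$. For every $H'>H_\Sigma$, almost surely, (1.1) holds at $x=0$ with constant $H'$ for all large $R$.*
4. *If $d\ge3$, the walk is almost surely transient.*

Two separate theories precede these results.

In the first, the environment is elliptic at every site. Under uniform ellipticity, the discrete form of the Krylov–Safonov inequality [KS] is due to Kuo and Trudinger [KT] and Lawler [L91]. The invariance principle for ergodic environments is due to Lawler [L82]. Uniformity can be replaced by integrability of the inverse ellipticity: see Guo and Zeitouni [GZ], Armstrong and Smart [AS], and recently Bowman [Bo] and Huang and Ma [HM].

In the second, coefficients may vanish but are i.i.d. There the invariance principle was proved by Berger and Deuschel [BD], the elliptic Harnack inequality by Berger, Cohen, Deuschel and Guo [BCDG], and a parabolic version by Berger and Criens [BC]. These Harnack inequalities are obtained by comparison with the limiting Brownian motion. Under Assumption 1 there need be no scaling limit, so that route is not available.

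Theorem 1.2 contains both the uniformly elliptic Harnack inequality and the i.i.d. one, with constants that depend on the law only through $\lambda$. Theorem 1.4 likewise contains the invariance principles of [L82] and [BD]. To our knowledge, Theorem 1.2 is new already for independent sites with different laws, and both theorems are new in Example 3. We do not treat environments with drift or the parabolic inequality. Unlike the i.i.d. result of [BCDG], part 3 of Theorem 1.4 comes with no rate.

*Remark.* It is not enough to condition on distant sites in Assumption 1. Cut each line parallel to $e_1$ into triples of consecutive sites. Color the triples independently red and blue, uniformly among the patterns that use both colors. Take $D=\{ke_i:1\le|k|\le5\}$, and let $\omega(x,\cdot)$ be the average of all mean-zero two-point laws on $D$ that lead only to sites of the color of $x$. At least one such law exists, along $e_1$. This environment has finite range of dependence and $\inf_{x,e}E\,\omega(x,e)>0$. Yet the indicator of the red sites is harmonic.

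### 1.2 Structure of the paper

In Section 2 we show that on large scales the walk can be steered into any ball of comparable size. Section 3 contains the main new step. We explore the ancestors of a boundary point in order of their influence, and show that the exploration soon meets a site that can be reached from a whole large ball. This gives a Harnack inequality with a very poor constant. It replaces the Burton–Keane argument and the percolation renormalization of [BCDG], and works in all dimensions at once.

In Section 4 we use this inequality on one fixed scale to start a covering argument, which gives decay of oscillations. In Section 5 we use it again, on a mesoscopic scale, to prove Theorem 1.2. Theorem 1.4 is proved in Section 6.

### 1.3 Conventions and elementary input

Positive constants $c,C,\gamma$ depend only on $d,\ell,\lambda$ and may change from line to line. We write $\mathrm{se}(r)$ for any bound of the form $C\exp(-cr^\gamma)$. Such a bound on a probability needs to be proved only for large $r$.

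Assumption 1 implies
$$P\big(\omega(x,e)\ge\lambda/2\,\big|\,\mathcal F_{\mathbb Z^d\setminus\{x\}}\big)\ge\lambda/2 .\tag{1.2}$$
Let $\tau_A$ be the exit time from $A$. The walk is a martingale whose steps have length between $1$ and $\ell$. Optional stopping and Doob's inequality therefore give, in every environment,
$$E^y_\omega\tau_{B_r(x)}\le(r+\ell)^2,\qquad P^x_\omega(\tau_{B_r(x)}\le t)\le\ell^2t/r^2 .\tag{1.3}$$

The next notion is our substitute for independence.

**Definition 1.5.** An event $\mathcal A$ is *$q$-likely in $\Lambda$* if $\mathcal A\in\mathcal F_\Lambda$ and $P(\mathcal A^c\mid\mathcal F_{\Lambda^c})\le q$ almost surely.

This property persists when $\Lambda$ is enlarged, and the values of $q$ add under intersections.

**Lemma 1.6.** *Let $\mathcal A_j$ be $q$-likely in $\Lambda_j\subset\Lambda$. Suppose that the indices split into $k$ classes of size at most $M$, and that the sets $\Lambda_j$ are disjoint within each class. If $t\ge6q$, then*
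$$P(\text{at least }ktM\text{ of the }\mathcal A_j\text{ fail}\mid\mathcal F_{\Lambda^c})\le k2^{-tM}.$$

*Proof.* Put $m=\lceil tM\rceil$. By successive conditioning, $m$ given events of one class all fail with conditional probability at most $q^m$. So a given class has $m$ failures with conditional probability at most $\binom Mmq^m\le(3Mq/m)^m\le2^{-m}$. ∎

## 2. Quantitative ellipticity estimates

For $\eta\in(0,1)$, $z\in\mathbb R^d$ and $R>0$, let $\mathcal T_\eta(z,R)$ be the event
$$P^x_\omega\big(\text{the walk hits }B_{\eta R}(z)\text{ before leaving }B_{(1+\eta)R}(z)\big)\ge c_\eta\quad\text{for all }x\in B_R(z).$$
On this event, every $u\ge0$ that is harmonic in $B_{(1+\eta)R}(z)$ satisfies
$$\min_{B_R(z)}u\ge c_\eta\min_{B_{\eta R}(z)}u.\tag{2.1}$$

**Proposition 2.1.** *For a suitable $c_\eta>0$, the event $\mathcal T_\eta(z,R)$ is $\mathrm{se}(R)$-likely in $B_{(1+\eta)R}(z)$. Here the constants may also depend on $\eta$.*

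The proof is given at the end of the section.

### 2.1 The ellipticity time

Let $N(x)$ be the least $n\ge1$ such that
$$E^x_\omega\sum_{k<n}\omega(X_k,e_i)\ge\lambda/4\qquad\text{for }i=1,\dots,d.$$
The first lemma adapts an estimate of [BD, Section 2].

**Lemma 2.2.** *The event $\{N(x)\le n\}$ is $\mathrm{se}(n)$-likely in $B_{\ell n}(x)$.*

*Proof.* The event depends only on the sites of $\Lambda=B_{\ell n}(x)$. Fix $i$, and call $y$ *weak* if $\omega(y,e_i)<\lambda/2$. Consider the joint law of the environment and the walk, conditioned on $\mathcal F_{\Lambda^c}$. Let $a_j$ be the probability that the walk visits at least $j$ distinct sites before time $n$ and that the first $j$ of them are weak.

Decompose $a_{j+1}$ according to the path up to its first arrival at its $(j+1)$-st site $y$. The quenched probability of this path does not involve $\omega(y,\cdot)$, and neither does the weakness of the earlier sites. So (1.2) gives $a_{j+1}\le(1-\lambda/2)a_j$.

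A walk that has visited fewer than $m$ sites has not left $B_{\ell m}(x)$. By (1.3) and the Markov property, it stays in this ball at all times before $n$ with probability at most $Ce^{-cn/m^2}$. Take $m=\lceil n^{1/3}\rceil$. We obtain
$$E\big[P^x_\omega(X_k\text{ is weak for all }k<n)\,\big|\,\mathcal F_{\Lambda^c}\big]\le\mathrm{se}(n).$$
If this quenched probability is at most $1/2$ for every $i$, then $N(x)\le n$. Markov's inequality finishes the proof. ∎

**Definition 2.3.** For $x\in\mathbb Z^d$, the ball $B=B_r(x)$ is *regular* if
$$\max_BN\le r/\ell\qquad\text{and}\qquad\sum_{y\in B}N(y)^{2d+1}\le C_1r^d.$$

**Lemma 2.4.** *For a suitable $C_1$, the event that $B_r(x)$ is regular is $\mathrm{se}(r)$-likely in $B_{2r}(x)$.*

*Proof.* The event depends only on $B_{2r}(x)$. All probabilities below are conditional on the environment outside this ball. Let $r$ be large and $n_*=\lfloor r^{1/(3d+2)}\rfloor\le r/\ell$. By Lemma 2.2, $\max_BN\le n_*$ except with probability $\mathrm{se}(r)$.

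For $1\le n\le n_*$, apply Lemma 1.6 to the events $\{N(y)\le n\}$, $y\in B$. Use the $(2\ell n)^d$ residue classes modulo $2\ell n$, with $M=\lceil2r/\ell n\rceil^d$ and $t=Cn^{-2d-2}$. Since $tM\ge cr^dn^{-3d-2}\ge cr$, we find that
$$\#\{y\in B:N(y)>n\}\le Cr^dn^{-2d-2}\qquad\text{for all }1\le n\le n_*,$$
except with probability $\mathrm{se}(r)$. Multiply by $n^{2d}$ and sum over $n$. ∎

### 2.2 A maximum principle

The next estimate is of Alexandrov–Bakelman–Pucci type, as in [KT]. The idea of running several steps from a contact point comes from [BD].

**Lemma 2.5.** *Let $\beta=1/(d(3d+1))$. If $B=B_r(x)$ is regular and $A\subset B$, then*
$$\max_yE^y_\omega\sum_{k<\tau_B}\mathbf 1_A(X_k)\le Cr^2\big(|A|/r^d\big)^\beta .$$

*Proof.* Assume $A\ne\emptyset$. Call the expectation $w(y)$, and put $W=\max w$. The function $w$ is non-negative and vanishes outside $B$, so $L_\omega w\ge-\mathbf 1_A$ on all of $\mathbb Z^d$. For $z\in B$ let
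$$I(z)=\{p\in\mathbb R^d:\ w(y)\le w(z)+p\cdot(y-z)\text{ for all }y\in B_{2r}(x)\}.$$
If $|p|<W/3r$, the maximum of $w(y)-p\cdot y$ over $B_{2r}(x)$ is attained in $B$. Hence the sets $I(z)$ cover a Euclidean ball of radius $W/3r$.

Let $p\ne p'$ belong to $I(z)$, and put $\xi=p-p'$ and $n=N(z)$. On $B_{2r}(x)$ we have
$$w(z)+p\cdot(y-z)-w(y)\ge(\xi\cdot(y-z))_+ .$$
The walk from $z$ stays in $B_{2r}(x)$ for $n$ steps, and $\Delta=X_n-z$ has mean zero. Therefore
$$E^z_\omega(\xi\cdot\Delta)_+\le w(z)-E^z_\omega w(X_n)\le n\,\mathbf 1\{\operatorname{dist}(z,A)\le\ell n\}.$$
On the other hand, $E^z_\omega(\xi\cdot\Delta)^2\ge\lambda|\xi|^2/4$ by the definition of $N(z)$, and $|\Delta|\le\ell n$. So
$$E^z_\omega(\xi\cdot\Delta)_+=\tfrac12E^z_\omega|\xi\cdot\Delta|\ge\frac{\lambda|\xi|}{8\ell n}.$$
Thus $I(z)$ has diameter at most $CN(z)^2\,\mathbf 1\{\operatorname{dist}(z,A)\le\ell N(z)\}$. Compare volumes, and split the sum according to whether $N(z)\le m$:
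$$(W/r)^d\le C\sum_{z\in B}N(z)^{2d}\,\mathbf 1\{\operatorname{dist}(z,A)\le\ell N(z)\}\le C\big(m^{3d}|A|+m^{-1}r^d\big).$$
Take $m=(r^d/|A|)^{1/(3d+1)}$. ∎

**Corollary 2.6.** *There is $\varepsilon_0\in(0,1)$ with the following property. If $B=B_r(x)$ is regular, $A\subset B$ and $|A|\le\varepsilon_0r^d$, then the walk from $x$ visits $B\setminus A$ before leaving $B$ with probability at least $1/2$.*

*Proof.* By (1.3), $\tau_B>r^2/4\ell^2$ with probability at least $3/4$. By Lemma 2.5, the time spent in $A$ before $\tau_B$ exceeds $r^2/4\ell^2$ with probability at most $C\varepsilon_0^\beta$. This is at most $1/4$ for small $\varepsilon_0$. ∎

### 2.3 Proof of Proposition 2.1

We first show that the walk can advance in any direction. Let $B_r(y)$ be regular, let $\xi\in\mathbb R^d$ be a unit vector, and put
$$A=\{v\in B_r(y):|\xi\cdot(v-y)|<ar\}.$$
Fix $a\in(0,1)$ so small that $|A|\le\varepsilon_0r^d$ whenever $ar\ge\ell$, and suppose that $ar\ge \ell$.

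Under $P^y_\omega$, the variable $Z=\xi\cdot(X_{\tau_A}-y)$ has mean zero and $|Z|\le2ar$. By Corollary 2.6, $|Z|\ge ar$ with probability at least $1/2$. Hence $E^y_\omega Z_+\ge ar/4$, and so
$$P^y_\omega(Z\ge ar/8)\ge1/16.\tag{2.2}$$

Now let $R$ be large and $r=a\eta R/32$. By Lemma 2.4, the event that $B_r(y)$ is regular for every $y\in B_R(z)$ is $\mathrm{se}(R)$-likely in $B_{(1+\eta)R}(z)$. Suppose that it holds. For $y\in B_R(z)\setminus B_{\eta R}(z)$, apply (2.2) with $\xi=(z-y)/|z-y|$. With probability at least $1/16$,
$$|X_{\tau_A}-z|^2\le|y-z|^2-2\eta R\cdot\frac{ar}8+4r^2=|y-z|^2-4r^2 .$$
After at most $R^2/4r^2=(16/a\eta)^2$ consecutive successes the walk is in $B_{\eta R}(z)$, and it has not left $B_{R+r}(z)$. So $\mathcal T_\eta(z,R)$ holds with $c_\eta=16^{-(16/a\eta)^2}$. ∎

## 3. Percolation estimates

Section 2 shows that the walk reaches large balls. It does not show that two walks can reach a common site, and this is false in the example of the Remark. The aim of this section is to close that gap.

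For $x\in\mathbb Z^d$, let $\mathcal H(x,r)$ be the event that every $u\ge0$ harmonic in $B_{20r}(x)$ satisfies
$$\max_{B_r(x)}u\le\exp(r^{d+1})\min_{B_r(x)}u .$$

**Proposition 3.1.** *The event $\mathcal H(x,r)$ is $\mathrm{se}(r)$-likely in $B_{20r}(x)$.*

### 3.1 Entrances

For each $\xi\in\{\pm e_1,\dots,\pm e_d\}$, fix a jump $f_\xi\in D$ that minimizes $\xi\cdot f_\xi$. Given $z\in\mathbb Z^d$ and an integer $\rho$, put $y=z-f_\xi$ and
$$V(z,\xi)=\{v\in B_{2\rho}(y):\xi\cdot v\ge\xi\cdot y\},\qquad U(z,\xi)=B_{\rho/10}(y+\rho\xi).$$
The ball $U(z,\xi)$ lies in the half-ball $V(z,\xi)$, and $z$ does not. We call $z$ a *$\xi$-entrance* if
$$P^v_\omega\big(X_{\tau_{V(z,\xi)}}=z\big)\ge\rho^{-C_2}\qquad\text{for all }v\in U(z,\xi).$$
This event belongs to $\mathcal F_{V(z,\xi)}$.

**Lemma 3.2.** *There are $C_2$ and $p_0>0$ such that, for all large $\rho$ and all $z,\xi$,*
$$P\big(z\text{ is a }\xi\text{-entrance}\,\big|\,\mathcal F_{V(z,\xi)^c}\big)\ge p_0 .$$

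*Proof.* We steer the walk through shrinking balls to within a bounded distance of $y$, and prescribe the environment from there on.

Write $V=V(z,\xi)$, $\rho_k=(4/5)^k\rho$ and $U_k=B_{\rho_k/10}(y+\rho_k\xi)$. Let $\rho_*$ be a large constant, and let $m$ be the last index with $\rho_m\ge\rho_*$. For $1\le k\le m$,
$$U_{k-1}\subset B_{\rho_k/2}(y+\rho_k\xi),\qquad B_{3\rho_k/5}(y+\rho_k\xi)\subset V.$$
By Proposition 2.1 we can fix $\rho_*$, independently of $\rho$, so that the event
$$\bigcap_{k=1}^m\mathcal T_{1/5}(y+\rho_k\xi,\rho_k/2)\tag{3.1}$$
is $\frac12$-likely in $V$.

Let $F=\{v:\xi\cdot v\ge\xi\cdot y,\ |v-y|_\infty\le2\rho_*\}$. Then $U_m\subset F\subset V$ for large $\rho$. Let $\mathcal A$ be the event that, from every point of $U_0$, the walk hits $F$ before leaving $V$ with probability at least $c_{1/5}^m$. This event contains (3.1). It belongs to $\mathcal F_{V\setminus F}$, because the walk is stopped on reaching $F$.

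For each $v\in F\setminus\{y\}$ choose a unit step $g(v)$ that decreases $|v-y|_1$. Such a step stays in $F$. Put $g(y)=f_\xi$, and let $\mathcal A'$ be the event that $\omega(v,g(v))\ge\lambda/2$ for all $v\in F$. Applying (1.2) one site at a time gives $P(\mathcal A'\mid\mathcal F_{F^c})\ge(\lambda/2)^{|F|}$. Hence
$$P(\mathcal A\cap\mathcal A'\mid\mathcal F_{V^c})\ge\tfrac12(\lambda/2)^{|F|}=:p_0 .$$
On $\mathcal A\cap\mathcal A'$, the walk from any point of $U_0$ leaves $V$ at $z$ with probability at least $c_{1/5}^m(\lambda/2)^{|F|}$. Since $m\le C\log\rho$, this is at least $\rho^{-C_2}$. ∎

### 3.2 Exploring the ancestors of a boundary point

Assumption 1 is preserved when $P$ is translated, so it suffices to prove Proposition 3.1 for $x=0$. Let $r$ be large, $\rho=\lfloor\sqrt r\rfloor$ and $\Lambda=B_{2r}$. Write $\partial\Lambda=(\Lambda+D)\setminus\Lambda$.

The *weight* of a path is the product of its transition probabilities. For $b\in\partial\Lambda$ and $z\in\Lambda$, let $w_b(z)$ be the largest weight of a path from $z$ that first leaves $\Lambda$ at $b$ and ends there.

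**Lemma 3.3.** *The following event is $\mathrm{se}(r)$-likely in $B_{3r}$. For all $b\in\partial\Lambda$ and $x\in B_r$ with $w_b(x)>0$, there are a direction $\xi$ and a $\xi$-entrance $z\in\Lambda$ with $w_b(z)\ge w_b(x)$.*

Ancestors are also explored in [BCDG, Section 3], by breadth-first search. We need the inequality between weights, because positive transition probabilities may be arbitrarily small.

*Proof.* Fix $b$ and run Dijkstra's algorithm [Di] backwards from $b$. That is, put $z_0=b$ and $s_0=1$. Given $z_0,\dots,z_{k-1}$, let $z_k$ maximize
$$\max_{i<k}\ \omega(z,z_i-z)\,s_i$$
over the unlisted sites $z\in\Lambda$, and let $s_k$ be the maximum. Ties are broken by a fixed order, $\omega(z,e)=0$ for $e\notin D$, and we stop when no positive value is left.

This lists all sites with $w_b>0$, in non-increasing order of $w_b$, and $s_k=w_b(z_k)$. It has two further properties:

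- Each $z_k$ with $k\ge1$ lies in $\{z_0,\dots,z_{k-1}\}-D$.
- For fixed $a_0,\dots,a_k$, the event $\{z_0=a_0,\dots,z_k=a_k\}$ depends only on the environment in $\Lambda\cap(\{a_0,\dots,a_{k-1}\}-D)$.

Fix $\xi$ and put $J=\lfloor r/4d\rho\rfloor\ge c\sqrt r$. For $1\le j\le J$, let $k_j$ be the first $k$ with $\xi\cdot(z_k-b)\ge4j\rho$, if there is one. Write $V_j=V(z_{k_j},\xi)\subset B_{3r}$. We say that trial $j$ *succeeds* if $z_{k_j}$ is a $\xi$-entrance.

The set $V_j$ is unexplored when trial $j$ begins. Indeed, for $i<k_j$ and $e\in D$, the choice of $f_\xi$ gives
$$\xi\cdot(z_i-e)<\xi\cdot(z_{k_j}-f_\xi).$$
So $V_j$ is disjoint from $\{z_0,\dots,z_{k_j-1}\}-D$. Moreover $4j\rho\le\xi\cdot(z_{k_j}-b)<4j\rho+\ell$, so $V_j$ is disjoint from $V_1,\dots,V_{j-1}$.

Consider the event that $(z_0,\dots,z_{k_j})$ equals a given sequence and that the first $j-1$ trials fail. The sequence determines $V_j$, and by the previous paragraph the event belongs to $\mathcal F_{V_j^c}$. Apply Lemma 3.2, sum over sequences, and iterate. We get
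$$P\big(k_J\text{ exists and all }J\text{ trials fail}\,\big|\,\mathcal F_{B_{3r}^c}\big)\le(1-p_0)^J .$$
A union bound excludes this for all $b$ and $\xi$, except with conditional probability $\mathrm{se}(r)$.

Now let $x\in B_r$ with $w_b(x)>0$. Then $x$ is listed. As $|x-b|>r$, some $\xi$ satisfies $\xi\cdot(x-b)\ge r/d\ge4J\rho$. For this $\xi$, all of $z_{k_1},\dots,z_{k_J}$ exist and are listed no later than $x$. One of them is a $\xi$-entrance. ∎

### 3.3 Relation to harmonic functions

*Proof of Proposition 3.1.* Suppose that the event of Lemma 3.3 holds. Suppose also that $\mathcal T_{1/2}(v,2^i\rho/10)$ holds for all $v\in B_{3r}$ and all $i\ge1$ with $2^i\rho/10<8r$. The intersection of these events is $\mathrm{se}(r)$-likely in $B_{20r}$, and $\mathcal H(0,r)\in\mathcal F_{B_{20r}}$. So it suffices to show that they imply $\mathcal H(0,r)$.

Let $u\ge0$ be harmonic in $B_{20r}$, and let $x,x'\in B_r$.

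*An upper bound for $u(x)$.* Decompose the walk from $x$, stopped at $\tau_\Lambda$, according to its loop erasure. By the last-exit decomposition, a self-avoiding path $(v_0,\dots,v_n)$ from $x$ to $\partial\Lambda$ occurs with probability
$$\prod_{j<n}G_j\,\omega(v_j,v_{j+1}-v_j).$$
Here $G_j$ is the expected number of visits to $v_j$, starting from $v_j$, before leaving $\Lambda\setminus\{v_0,\dots,v_{j-1}\}$. By (1.3), $G_j\le Cr^2$. Also $n\le|\Lambda|$, and there are at most $C^{|\Lambda|}$ such paths. Since $u(x)=E^x_\omega u(X_{\tau_\Lambda})$,
$$u(x)\le\exp(Cr^d\log r)\max_{b\in\partial\Lambda}w_b(x)u(b).\tag{3.2}$$

*A lower bound for $u(x')$.* Let $b$ satisfy $w_b(x)>0$, and take $z,\xi$ from Lemma 3.3. Then
$$u(z)\ge w_b(z)u(b)\ge w_b(x)u(b).$$
Since $z$ is a $\xi$-entrance, $u\ge\rho^{-C_2}u(z)$ on $U(z,\xi)$. This ball has radius $\rho/10$ and is centered at a point of $B_{3r}$. Using (2.1), we double its radius at most $C\log r$ times, until it is at least $4r$. The ball then contains $x'$. Hence
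$$u(x')\ge r^{-C}w_b(x)u(b).\tag{3.3}$$

For large $r$, (3.2) and (3.3) give $u(x)\le\exp(r^{d+1})u(x')$. ∎

## 4. An oscillation inequality

Put $K=200d$.

**Theorem 4.1.** *There is a constant $\vartheta<1$ such that, for all $x\in\mathbb Z^d$ and $R\ge1$, the following event $\mathcal O(x,R)$ has probability at least $1-\mathrm{se}(R)$. Every $u$ harmonic in $B_{KR}(x)$ satisfies*
$$\operatorname*{osc}_{B_R(x)}u\le\vartheta\operatorname*{osc}_{B_{KR}(x)}u .$$

We use the covering argument of Krylov and Safonov [KS], in its dyadic form [CC, Chapter 4]. It is stopped at a fixed scale, and it has to tolerate a small density of bad cubes.

### 4.1 Multi-scale structure

Let $Q=v+\{0,\dots,s-1\}^d$ be a cube whose side $s\ge8$ is a power of $2$, and put $x_Q=v+(s/2,\dots,s/2)$.

**Definition 4.2.** The cube $Q$ is *good* if

1. $B_{s/4}(y)$ is regular for every $y\in B_{s/8}(x_Q)$,
2. $\mathcal T_{1/(16d)}(x_Q,2ds)$ holds, and
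3. $\mathcal H(x_Q,ds)$ holds.

By Lemma 2.4 and Propositions 2.1 and 3.1, being good is $\mathrm{se}(s)$-likely in $B_{20ds}(x_Q)$. Put $\varepsilon_1=4^{-d}\varepsilon_0$ and $c_1=\frac12c_{1/(16d)}$.

**Lemma 4.3.** *Let $Q$ be good, and let $u\ge0$ be harmonic in $B_{20ds}(x_Q)$. If $u\ge t$ on a fraction at least $1-\varepsilon_1$ of $Q$, then $u\ge c_1t$ on every cube of side $2s$ that contains $Q$.*

*Proof.* For $y\in B_{s/8}(x_Q)$, the ball $B_{s/4}(y)$ lies in $Q$. So it contains at most $\varepsilon_0(s/4)^d$ sites where $u<t$, and Corollary 2.6 gives $u(y)\ge t/2$. By (2.1), $u\ge c_1t$ on $B_{2ds}(x_Q)$, which contains the cubes in question. ∎

**Lemma 4.4.** *There is a constant $s_0\ge8$, a power of $2$, with the following property. Let $Q_0$ be a cube of side $S=2^n\ge s_0$, and let $\mathcal B$ be the union of its bad dyadic subcubes of side at least $s_0$. With probability at least $1-\mathrm{se}(S)$, the cube $Q_0$ is good and $|\mathcal B|\le S^d/8$.*

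*Proof.* By a union bound, no dyadic subcube of side $s\ge\sqrt S$ is bad, except with probability $\mathrm{se}(S)$.

For $8\le s<\sqrt S$, apply Lemma 1.6 to the subcubes of side $s$. Use $(40d)^d$ classes, $M=(S/s)^d$ and $t=C/s$. Since $tM\ge\sqrt S$, the bad cubes of side $s$ cover at most $CS^d/s$ sites, except with probability $\mathrm{se}(S)$. Summing over $s\ge s_0$ gives $|\mathcal B|\le CS^d/s_0$, where $C$ does not depend on $s_0$. Choose $s_0$ large. ∎

### 4.2 Proof of Theorem 4.1

Let $R$ be large. Choose a cube $Q_0\supset B_R(x)$ whose side $S\in[4R,8R)$ is a power of $2$, and suppose that the event of Lemma 4.4 holds. For every dyadic subcube $Q$, the ball $B_{20ds}(x_Q)$ and its boundary lie in $B_{KR}(x)$. We may assume that the minimum and maximum of $u$ on $B_{KR}(x)$ are $0$ and $1$.

Let $t_0=\frac12\exp(-(ds_0)^{d+1})$. On a good cube of side $s_0$, property 3 applies to both $u$ and $1-u$. So one of them is at least $t_0$ on the whole cube. Replacing $u$ by $1-u$ if necessary, we may assume that the cubes of side $s_0$ on which $u\ge t_0$ cover at least a quarter of $Q_0$.

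Let $A_j$ be the union of the dyadic subcubes of side $s_0$ on which $u\ge c_1^jt_0$ everywhere. These sets increase with $j$, and $|A_0|\ge S^d/4$. We claim that
$$|A_j|<(1-\varepsilon_1)S^d\quad\Longrightarrow\quad|A_{j+1}\setminus A_j|\ge\varepsilon_1S^d/8.\tag{4.1}$$

To see this, consider the maximal dyadic subcubes in which $A_j$ has density at least $1-\varepsilon_1$. They cover $A_j$, have side at least $s_0$, and differ from $Q_0$. Take the parents of the good ones, and let $\mathcal P$ be the family of maximal cubes among these parents.

The cubes of $\mathcal P$ are disjoint and cover $A_j\setminus\mathcal B$. By Lemma 4.3 they are contained in $A_{j+1}$. In each of them $A_j$ has density less than $1-\varepsilon_1$, by the maximality of a child. Thus
$$|A_{j+1}\setminus A_j|\ge\varepsilon_1\sum_{Q\in\mathcal P}|Q|\ge\varepsilon_1\big(|A_j|-|\mathcal B|\big)\ge\varepsilon_1S^d/8,$$
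which is (4.1).

It follows that $|A_j|\ge(1-\varepsilon_1)S^d$ for $j=\lceil8/\varepsilon_1\rceil$. Since $Q_0$ is good, Lemma 4.3 gives $u\ge c_1^{j+1}t_0$ on $Q_0$. The theorem holds with $\vartheta=1-c_1^{j+1}t_0$. ∎

## 5. Proof of the Harnack inequality

We pass from oscillations to the Harnack inequality by following a chain of points along which $u$ doubles, as in [FS] and [BCDG]. Proposition 3.1 limits the length of such a chain.

### 5.1 Preparation

Let $\delta=1/(4(d+1))$. Let $\mathcal G_n$ be the event that $\mathcal T_{1/2}(z,r)$, $\mathcal H(z,r)$ and $\mathcal O(z,r)$ hold for all $z\in B_{2n}$ and all integers $r\in[n^\delta,n]$. By Propositions 2.1 and 3.1, Theorem 4.1 and a union bound,
$$P(\mathcal G_n^c)\le\mathrm{se}(n).\tag{5.1}$$

### 5.2 Main lemma

**Lemma 5.1.** *There are constants $H$ and $n_0$ such that, if $n\ge n_0$ and $\mathcal G_n$ holds, then (1.1) holds at $x=0$ for every $R\in[n,n+1]$.*

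*Proof.* Let $u\ge0$ be harmonic in $B_{2R}$, and let $\mu=u(y)$ be its minimum over $B_R$. Put $\rho=\lfloor R/20\rfloor$.

*Step 1: local minima.* Let $z\in B_{3R/2}$, and let $r\in[n^\delta,\rho]$ be an integer. Doubling the radius by (2.1) gives
$$\min_{B_\rho(z)}u\ge c(r/R)^C\min_{B_r(z)}u.$$
If $z',z''\in B_{3R/2}$ and $|z'-z''|\le\rho$, then $B_\rho(z'')\subset B_{2\rho}(z')$. So (2.1) also gives $\min_{B_\rho(z'')}u\ge c\min_{B_\rho(z')}u$. A bounded number of such moves leads from $z$ to $y$. Therefore
$$\min_{B_r(z)}u\le C_3(R/r)^{C_3}\mu.\tag{5.2}$$

*Step 2: an a priori bound.* Take $r=\lceil n^\delta\rceil$ in (5.2) and use $\mathcal H(z,r)$. This gives
$$\max_{B_{3R/2}}u\le\exp(CR^{1/4})\,\mu.\tag{5.3}$$
In particular we may assume that $\mu>0$.

*Step 3: doubling.* Fix an integer $m$ with $\vartheta^{-m}\ge4$, and let
$$r_k=\Big\lfloor\frac R{20K^mk^2}\Big\rfloor,\qquad1\le k\le R^{1/3}.$$
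For large $n$ we have $r_k\in[n^\delta,\rho]$, $R/r_k\le40K^mk^2$ and $\sum_kK^mr_k<R/10$. Choose $H$ so that
$$2^{k-1}H\ge2C_3(40K^mk^2)^{C_3}\qquad\text{for all }k\ge1.$$

Suppose that $u(z_1)>H\mu$ for some $z_1\in B_R$. We construct points with $u(z_k)\ge2^{k-1}H\mu$ and $|z_{k+1}-z_k|<K^mr_k$. All of them then lie in $B_{3R/2}$.

Given $z_k$, the bound (5.2) and the choice of $H$ show that the oscillation of $u$ on $B_{r_k}(z_k)$ is at least $u(z_k)/2$. Apply $\mathcal O(z_k,K^ir_k)$ for $0\le i<m$. The oscillation on $B_{K^mr_k}(z_k)$ is then at least $2u(z_k)$. As $u\ge0$, this ball contains a point $z_{k+1}$ with $u(z_{k+1})\ge2u(z_k)$.

After $\lfloor R^{1/3}\rfloor$ steps we contradict (5.3), provided that $n$ is large. ∎

*Proof of Theorem 1.2.* Let $R_0(0)$ be the least integer $n\ge\max(n_0,\ell)$ such that $\mathcal G_{n'}$ holds for all $n'\ge n$. The tail bound follows from (5.1), and (1.1) follows from Lemma 5.1. For other centers, translate the environment. ∎

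*Proof of Corollary 1.3.* Let $\rho\ge R_0(x)$, and let $u$ be harmonic in $B_{3\rho}(x)$, with minimum $0$ and maximum $1$ there. One of $u(x)$ and $1-u(x)$ is at least $1/2$. So (1.1) gives $\operatorname{osc}_{B_\rho(x)}u\le1-1/(2H)$. Iterating proves the first claim. For the second, apply (1.1) to $u-\inf u$ and let $R\to\infty$. ∎

## 6. Proof of the invariance principle

In this section $P$ is stationary and ergodic, and we prove Theorem 1.4. We follow the scheme of [L82], with the Liouville property taking the place of irreducibility.

### 6.1 The environment seen from the walk

*Existence of $\mathbb Q$.* Let $\mathbb Q_n$ be the average over $k<n$ of the laws of $\theta_{X_k}\omega$ under $P\otimes P^0_\omega$. The environment process is Feller on the compact space $\Omega$. So a subsequence of $(\mathbb Q_n)$ converges weakly to an invariant measure $\mathbb Q$.

Let $\Gamma\subset\Omega$ be open, let $t>0$, and put $r=\sqrt{tn}$. Apply Lemma 2.5 to $A=\{y\in B_r:\theta_y\omega\in\Gamma\}$, whose expected size is $P(\Gamma)|B_r|$. Together with (1.3), Lemma 2.4 and Jensen's inequality, this gives
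$$\mathbb Q_n(\Gamma)\le\mathrm{se}(r)+\ell^2/t+CtP(\Gamma)^\beta .$$
Letting $n\to\infty$ and optimizing in $t$, we get $\mathbb Q(\Gamma)\le CP(\Gamma)^{\beta/2}$. By outer regularity, $\mathbb Q\ll P$.

*The ergodic theorem.* Let $\varphi$ be bounded and measurable, and put
$$\Phi=\limsup_n\frac1n\sum_{k<n}\varphi(\theta_{X_k}\omega).$$
For each $a$, the function $x\mapsto P^x_\omega(\Phi\le a)$ is bounded and harmonic. By Corollary 1.3 it is constant. Its value is $0$ or $1$ by Lévy's zero–one law. This value is a shift-invariant function of $\omega$, hence deterministic. So $\Phi$ is almost surely constant, and the same holds for the lower limit.

By Birkhoff's theorem under $\mathbb Q\ll P$, both constants equal $E_{\mathbb Q}\varphi$. Therefore
$$\frac1n\sum_{k<n}\varphi(\theta_{X_k}\omega)\longrightarrow E_{\mathbb Q}\varphi\qquad P\otimes P^0_\omega\text{-a.s.}\tag{6.1}$$
This argument applies to any invariant $\mathbb Q\ll P$, so $\mathbb Q$ is unique. Part 1 is proved.

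*Convergence.* The walk is a martingale with bounded steps. By (6.1), its predictable covariance at time $n$, divided by $n$, converges to $\Sigma$. The martingale functional central limit theorem gives the convergence in part 2.

If $E_{\mathbb Q}\,\omega(0,e_i)=0$ for some $i$, invariance would give $E^0_\omega\,\omega(X_k,e_i)=0$ for all $k$, for $\mathbb Q$-a.e. $\omega$. Then $N(0)=\infty$ for such $\omega$, which contradicts Lemma 2.2 since $\mathbb Q\ll P$. As $\xi\cdot\Sigma\xi\ge\sum_i\xi_i^2E_{\mathbb Q}\,\omega(0,e_i)$, the matrix $\Sigma$ is non-degenerate. Part 2 is proved.

### 6.2 Harmonic functions

Almost every $\omega$ has the following two properties.

**(A)** $\max_{x\in B_R}R_0(x)=o(R)$. This follows from the tail bound in Theorem 1.2 and the Borel–Cantelli lemma.

**(B)** For every $x\in\mathbb R^d$ and every sequence $R_n\to\infty$, there are sites $y_n$ with $y_n/R_n\to x$ such that the walk from $y_n$, rescaled by $R_n$, converges to the Brownian motion from $x$.

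To see (B), use Egorov's theorem to find a set $\Gamma$ of positive probability on which the convergence in part 2 is uniform. By the spatial ergodic theorem, almost surely, for every open box $O\subset\mathbb R^d$ the set $RO$ meets $\{y:\theta_y\omega\in\Gamma\}$ for all large $R$.

Let $O\subset\mathbb R^d$ be open, and let $u_n$ be harmonic in $R_nO\cap\mathbb Z^d$. Suppose that the functions $u_n(R_n\,\cdot)$ are locally uniformly bounded. By (A) and Corollary 1.3, a subsequence converges locally uniformly to a continuous function $U$ on $O$. Take a ball with closure in $O$ and a point $x$ inside it. Apply optional stopping to the walks in (B), at their exit from the dilated ball, and pass to the limit. We find that $U(x)$ is the mean of $U$ under the Brownian exit law from $x$. Hence $\sum_{i,j}\Sigma_{ij}\partial_{ij}U=0$ in $O$.

*Proof of part 3.* Suppose that it fails. Then there are $R_n\to\infty$ and functions $u_n\ge0$, harmonic in $B_{2R_n}$, with maximum $1$ and minimum less than $1/H'$ on $B_{R_n}$. By (A), we can apply (1.1) along chains of balls with radii proportional to $R_n$. So the rescaled functions are locally uniformly bounded in the open ball of radius $2$. A subsequential limit $U\ge0$ has maximum $1$ and minimum at most $1/H'$ on the closed unit ball. This contradicts $H'>H_\Sigma$.

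*Proof of part 4.* Since $d\ge3$, we can choose $M>2$ so that the Brownian motion, started on the unit sphere, hits the ball of radius $1/M$ with probability at most $1/5$. Let $h_R(y)$ be the probability that the walk from $y$ hits $B_{R/M}$ before leaving $B_{MR}$.

By (A) and Corollary 1.3, the functions $h_R(R\,\cdot)$ are asymptotically equicontinuous near the unit sphere. By (B), their limit is the corresponding Brownian probability. So $h_R\le1/4$ on $\{y:\big||y|-R\big|\le\ell\}$ for all large $R$.

Now observe the walk on the shells $\{y:\big||y|-M^j\big|\le\ell\}$. For all large $j$, it moves from shell $j$ to shell $j+1$ before shell $j-1$ with probability at least $3/4$. By (1.3) it leaves every finite set. Comparison with a biased walk on $\mathbb Z$ gives $|X_n|\to\infty$ almost surely. ∎
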